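# Real roots of the Poincaré polynomials of models of complex reflection groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Poincaré polynomial of the minimal De Concini–Procesi model $Y_{G(r,p,n)}$ has only real, negative, simple roots, for all $r\ge 2$ and all $n$, provided that $(r,p)\ne(2,2)$. This includes type $B_n$. For the remaining family, of type $D_n$, we prove the same statement for all sufficiently large $n$. Together with the theorem of Bérczi and Kiem in type $A$, this gives real-rootedness for all but finitely many irreducible complex reflection groups.

## 1. Introduction

We first set up the notation. For $p\mid r$, the group $G(r,p,n)$ consists of the monomial $n\times n$ matrices whose nonzero entries are $r$-th roots of unity, with product an $(r/p)$-th root of unity. Apart from 34 exceptions, every finite irreducible complex reflection group is of this form. The Weyl groups of types $A_{n-1}$, $B_n$, $D_n$ are $G(1,1,n)$, $G(2,1,n)$, $G(2,2,n)$.

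We write $Y_G$ for the minimal wonderful model [4] of the reflection arrangement of $G$, and
$$\mathrm{Poin}(Y_G)(q)=\sum_k b_kq^k,\qquad b_k=\operatorname{rk}H^{2k}(Y_G,\mathbb Z).$$

### 1.1 The Betti numbers of the models $Y_{G(r,p,n)}$

Yuzvinsky [13] found a basis of the cohomology and deduced recursions in types $A$, $B$, $D$. Henderson [10] obtained recursive character formulas for the groups $G(r,p,n)$; see also the recent work of Pagaria and Scognamiglio [12]. Gaiffi [9, Theorems 5.2 and 5.3] gave exponential, non-recursive formulas for the Poincaré series of all these groups.

Less is known about the polynomials that these formulas produce. In type $A$ they are the Poincaré polynomials of the moduli spaces $\overline M_{0,n+1}$. Aluffi, Chen and Marcolli [1] proved that these are $\gamma$-positive and conjectured that they are real-rooted, and Bérczi and Kiem [2] proved the conjecture. In type $B$, Ferroni, Pagaria and Vecchi [7] proved $\gamma$-positivity, which is weaker than real-rootedness. General $\gamma$-positivity criteria are due to Coron, Ferroni and Li [3], who also proved real-rootedness for the *maximal* models of $G(r,1,n)$ [5]. For minimal building sets of general matroids even log-concavity can fail [6].

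### 1.2 An analytic approach

In this paper we locate the roots. Our main result is the following.

**Theorem 1.1.** *Let $r,n\ge2$ and $p\mid r$.*

1. *If $(r,p)\neq(2,2)$, then $\mathrm{Poin}(Y_{G(r,p,n)})$ has $n-1$ distinct negative real roots.*
2. *There is an $n_0$ such that the same holds for $G(2,2,n)$ when $n\ge n_0$.*

By Newton's inequalities, the sequence $b_k/\binom{n-1}{k}$ is then strictly log-concave. We do not determine $n_0$, so finitely many groups of type $D$ are left open. We do not treat the exceptional groups.

In Section 2 we interpret the values of the polynomials at a negative number as the derivatives of one real function. Section 3 deals with type $B$. As in [2], we vary an auxiliary real variable and use the theorems of Rolle and Sturm. The case $r\ge3$, in Section 4, requires other tools: a contour integral finds the roots in $(-1,-1/8)$, and the argument principle supplies a Sturm sequence on $[-1/8,0)$. Type $D$ is in Section 5.

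## 2. Models and series

### 2.1 The Poincaré series

Let $\mathcal F$ be the set of irreducible subspaces of $(\mathbb C^n)^*$ spanned by equations of reflecting hyperplanes. The model $Y_G$ is the closure of the complement of the arrangement in $\mathbb C^n\times\prod_{A\in\mathcal F}\mathbb P(\mathbb C^n/A^\perp)$. A subset $\mathcal S\subset\mathcal F$ is *nested* if no sum of two or more of its pairwise incomparable members lies in $\mathcal F$. By [13], a basis of $H^*(Y_G)$ is given by the monomials $\prod_{A\in\mathcal S}\xi_A^{e(A)}$ in the divisor classes, where $\mathcal S$ is nested and
$$0<e(A)<\dim A-\dim\sum_{B\in\mathcal S,\ B\subsetneq A}B .$$

Fix $r\ge2$ and put $P_n=\mathrm{Poin}(Y_{G(r,1,n)})$, $P_0=1$. For $n\geq 1$ the polynomial $P_n$ is monic and palindromic of degree $n-1$, by Poincaré duality on the projective model. By [9, Theorem 5.3], and because the arrangements coincide for $p<r$, it equals $\mathrm{Poin}(Y_{G(r,p,n)})$ unless $r=p=2$. In that case
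$$\mathrm{Poin}(Y_{G(2,2,n)})=P_n-\tbinom n2\,q\,P_{n-2}.\tag{1}$$
We use the formulas of [9, 10] in the following form.

**Proposition 2.1.** *Define $\lambda=rt+\cdots$ by $(q-1)rt=q(e^\lambda-1)-q^{-1}(e^{q\lambda}-1)$. Then*
$$\sum_{n\ge0}P_n(q)\frac{t^n}{n!}=\frac{q-1}{q-e^{(q-1)\lambda/r}}.$$

*Proof.* Nested sets are weighted forests with weak and strong vertices, and the strong vertices form a chain [9, Section 4]. Write $[j]_q=1+\dots+q^{j-1}$. The series $\ell$ of the weak trees with exponents satisfies
$$\ell=t+\sum_{j\ge3}r^{j-1}q[j-2]_q\frac{\ell^j}{j!},$$
which says that $r\ell=\lambda$. A strong vertex with its weak subtrees contributes $\Gamma=\sum_{j\ge2}q[j-1]_q\ell^j/j!$. The total is $e^\ell/(1-\Gamma)$, and $(q-1)(1-\Gamma)=qe^\ell-e^{q\ell}$. ∎

### 2.2 Negative values of $q$

Let $q=-s$ with $0<s\le1$, and put
$$a=\frac1r,\qquad \nu=\frac{s}{1+s},\qquad L=\log\frac1s,\qquad x_*=\frac1s-s,$$
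$$X(\mu)=se^{(1-\nu)\mu}-s^{-1}e^{-\nu\mu},\qquad x=X+x_*,\qquad F(\mu)=\frac{se^{a\mu}}{1+se^{a\mu}}.$$
Since $x'(\mu)=(1-\nu)e^{-\nu\mu}(1+se^\mu)$, the map $x$ is an increasing diffeomorphism of $\mathbb R$ fixing $0$. Define $f$ by $f(x(\mu))=F(\mu)$, and let $c_n=f^{(n)}(0)$. Proposition 2.1, with $\mu=(1+s)\lambda$, gives
$$P_n(-s)=\nu^{-1}\big(r(1+s)\big)^n c_n.\tag{2}$$
Applying $x'(\mu)^{-1}d/d\mu$ repeatedly, we find for $n\ge1$ positive constants $C_n,C_n'$ with
$$f^{(n)}\sim C_ne^{(a+n\nu)\mu}\ \ (\operatorname{Re}\mu\to-\infty),\qquad (-1)^{n-1}f^{(n)}\sim C'_ne^{-(a+n(1-\nu))\mu}\ \ (\operatorname{Re}\mu\to+\infty).\tag{3}$$

The map $X$ has a critical point at $\mu_c=L+i\pi$. Set
$$R=\frac{s^\nu}{\nu},\qquad X_c=Re^{i\pi(1-\nu)},\qquad x_c=X_c+x_*,\qquad \phi=\arg x_c,$$
$$\beta=\frac{x_*}{R}=\frac{1-s}{s^{\nu}},\qquad \zeta=s^{1-a}e^{i\pi a},\qquad K=\frac{\zeta}{(1+\zeta)^2}.$$
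With $\eta(z)=\nu e^{(1-\nu)z}+(1-\nu)e^{-\nu z}$ we have
$$X(\mu_c+z)=X_c\,\eta(z),\qquad F(\mu_c+z)=\frac{\zeta e^{az}}{1+\zeta e^{az}}.$$
For $w>1$ the equation $\eta(z)=w$ has two real solutions $z_-(w)<0<z_+(w)$. Boundary correspondence shows that $X$ maps the strip $|\operatorname{Im}\mu|<\pi$ conformally onto the plane slit along $X_c[1,\infty)$ and along the conjugate ray. Thus $f$ is bounded and holomorphic on this slit plane. Its values on the two sides of the upper slit are $F_\pm(w)=F(\mu_c+z_\pm(w))$, and the side $+$ faces the positive $X$-axis.

**Remark 2.1.** The critical points of $\eta$ are the multiples of $2\pi i$, and $|\eta|\to\infty$ as $|\operatorname{Re}z|\to\infty$. Let $S$ be an open horizontal strip or half-strip without critical points, and let $\Sigma$ be a simply connected domain disjoint from $\eta(\partial S)$. Then $S\cap\eta^{-1}(\Sigma)\to\Sigma$ is proper and unramified. So a local inverse of $\eta$ with values in $S$ extends to a map $\Sigma\to S$.

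### 2.3 Sign changes

For a real sequence, let $S^-$ and $S^+$ be the least and the greatest number of sign changes obtained by assigning signs to its zero entries. We use the Budan–Fourier theorem in the following form. Let $V(y)$ count the sign changes in $g(y),g'(y),\dots,g^{(N)}(y)$, and suppose that no entry vanishes at $y_1$ or at $y_2>y_1$. Then
$$V(y_2)-V(y_1)\le Z(g^{(N)})-Z(g),\tag{4}$$
where $Z$ counts zeros in $(y_1,y_2)$ with multiplicity.

**Definition 2.1.** A number $s>0$ is *regular* if, for every $m\ge2$, the equality $P_m(-s)=0$ implies $P_{m-1}(-s)P_{m+1}(-s)<0$.

**Lemma 2.1 (Sturm).** *If every $s\in(0,s_0)$ is regular, then $P_n(-s)$ has at least $S^-(P_1(-s_0),\dots,P_n(-s_0))$ distinct zeros in $(0,s_0)$.*

*Proof.* The number of sign changes is $0$ at $s=0$. It is unaffected by the zeros of $P_m$ with $m<n$, and it changes by at most one at a zero of $P_n$. ∎

## 3. The $B_n$ case

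**Theorem 3.1.** *For $r=2$, the polynomial $P_n$ has $n-1$ distinct negative roots, and the roots of $P_{n-1}$ strictly interlace them.*

*Proof.* Put $W=e^{\mu/2}$ and regard $H_\pm=se^{(1-\nu)\mu}\pm e^{(1/2-\nu)\mu}$ as functions of $x$. Since $X=s^{-1}e^{-\nu\mu}(s^2W^2-1)$, we have
$$Xf=H_-.\tag{5}$$
An equivalent identity appears in [7, Section 4]. By induction there are polynomials $\Pi_n$ with
$$H_\pm^{(n)}=\pm\frac{e^{(1/2+(n-1)\nu)\mu}}{(1+sW^2)^{2n-1}}\,\Pi_n(\pm W),\tag{6}$$
and each differentiation raises the degree by at most $2$. Replacing $se^{(1-\nu)\mu}$ by $se^{(1-\nu)\mu}-X=s^{-1}e^{-\nu\mu}$ does not affect the derivatives of order $n\ge2$, and it turns $\Pi_1$ into a Laurent polynomial of degree at most $0$. Hence $\deg\Pi_n\le2n-2$ for $n\ge2$.

Let $s<1$. At both ends of the real line, $H_\pm''$ is dominated by the contribution of $e^{(1/2-\nu)\mu}$, which is convex near $-\infty$ and concave near $+\infty$. So $H_\pm''$ has a real zero. It tends to $0$ at $\pm\infty$ together with all its derivatives. By Rolle's theorem $H_\pm^{(n)}$ has at least $n-1$ real zeros. Therefore $\Pi_n$ has exactly $n-1$ positive and $n-1$ negative zeros, and no others. If $s=1$, then $\Pi_n$ is odd and nonzero, so it has at most $n-2$ negative zeros.

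In both cases $H_-^{(n+1)}$ has at most $n$ real zeros. By (5),
$$\big(X^{n+1}f^{(n)}\big)'=X^nH_-^{(n+1)},$$
so $f^{(n)}$ has at most $n$ real zeros, counted with multiplicity. By (3) their number has the parity of $n-1$, and by Rolle's theorem at least $n-1$ of them are distinct. Thus $f^{(n)}$ has exactly $n-1$ real zeros, all simple. (In the terminology of [11], $f'$ is bell-shaped.)

It follows that every zero of $f^{(m)}$ is a nondegenerate local maximum of $|f^{(m-1)}|$. By (2), every $s\le1$ is regular, and by palindromicity so is every $s>1$. For large $s$ the signs of $P_1(-s),\dots,P_n(-s)$ alternate, so Lemma 2.1 gives $n-1$ roots. The number of sign changes must increase at each of them, which gives the interlacing. ∎

## 4. Extension to $G(r,p,n)$ with $r\ge3$

**Theorem 4.1.** *For $r\ge3$, the polynomial $P_n$ has $n-1$ distinct negative roots.*

Throughout this section $a\le1/3$.

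### 4.1 The range $1/8\le s\le1$

Here $1/9\le\nu\le1/2$. We write $z=u+iv$, and we express some angles in degrees. Let $\chi=6^\circ$ and $\Sigma=\{w:-96^\circ<\arg(w-1)<0\}$. Thus $\Sigma$ is defined by $\operatorname{Im}w<0$ and $\operatorname{Re}(e^{i\chi}w)>\cos\chi$.

**Lemma 4.1.** *The branches $z_\pm$ extend to $\Sigma$, with values in*
$$S_+=\{u>0,\ -96^\circ<(1-\nu)v<0\},\qquad S_-=\{u<0,\ 0<\nu v<96^\circ\}.$$
*For $s<1$, the ray $x=\rho x_c$ $(\rho>1)$ corresponds under $w=X/X_c$ to a ray in $\Sigma$.*

*Proof.* Consider
$$h(u,v)=\operatorname{Re}(e^{i\chi}\eta(z))=\nu e^{(1-\nu)u}\cos(\chi+(1-\nu)v)+(1-\nu)e^{-\nu u}\cos(\chi-\nu v).$$
On the non-real horizontal sides of $S_\pm$ one cosine vanishes, and $h\le8/9<\cos\chi$. On the vertical sides, at a critical point of $h(0,\cdot)$ the two cosines are opposite or equal. In the first case $h\le1-2\nu<\cos\chi$. In the second case $v=2\pi k$ with $k\ge0$, and $h=\cos(\nu v-\chi)\le\cos\chi$. Hence $\eta(\partial S_\pm)$ misses $\Sigma$, and Remark 2.1 applies.

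The ray starts at $w=1$ with direction $x_c/X_c=1-\beta e^{i\pi\nu}$. It lies in $\Sigma$ if $\beta\cos(\pi\nu+\chi)<\cos\chi$. Both factors on the left decrease with $s$, because
$$(\log\beta)'=\frac{L}{(1+s)^2}-\frac2{1-s^2}<0.$$
At $s=1/8$ the inequality reads $0.9908\ldots<0.9945\ldots$ ∎

Put $\omega_\pm=e^{az_\pm}$, so that $|\omega_-|<1<|\omega_+|$ on $\Sigma$. We claim that for $z_-=u+iv$,
$$0<av\le\pi\qquad\text{or}\qquad|\omega_-|<0.22.\tag{7}$$
Indeed, $h>\cos\chi$ gives
$$e^{\nu u}<\frac{1-\nu}{\cos\chi-\nu}\cos(\nu v-\chi)\le1.012\cos(\nu v-\chi).$$
If $av>\pi$, then $|\omega_-|<(1.012\cos(\pi\xi-\chi))^{1/\xi}$, where $\xi=\nu r\ge1/3$. This bound decreases with $\xi$, since the logarithm of its base is concave and is positive at $\xi=0$. At $\xi=1/3$ it is less than $0.22$.

**Proposition 4.1.** *There are continuous functions $\Theta_n$ on $[1/8,1]$ such that $c_n$ is a positive multiple of $\sin\Theta_n(s)$ and $\Theta_n(1)=n\pi/2$. At $s=1/8$ they satisfy $0<\Theta_1<\pi$ and $\Theta_{n+1}-\Theta_n<\pi$.*

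*Proof.* Let $\Delta=F_+-F_-$. Collapsing Cauchy's integral onto the slits gives
$$c_n=-\frac{n!}{\pi}\operatorname{Im}\big(x_c^{-n}I_n\big),\qquad I_n=x_c^n\int_{\text{upper slit}}\Delta\,x^{-n-1}dx,$$
and $I_n$ is continuous in $s$. If $s=1$, the slit is the ray $x=\rho x_c$, the function $\Delta$ is real and positive on it, and $\phi=\pi/2$. If $s<1$, then $\Delta$ is bounded and holomorphic on $\Sigma$ by Lemma 4.1, and we may rotate the path. In both cases
$$I_n=\int_1^\infty\Delta|_{x=\rho x_c}\,\rho^{-n-1}d\rho .$$

We show that $\operatorname{Re}\Delta>0$ on $\Sigma$ for $s<1$. The set of $\xi$ with $\operatorname{Re}\frac{\xi}{1+\xi}<\operatorname{Re}\frac{\zeta}{1+\zeta}$ is a disc. It is symmetric about the real axis, contains $0$, and has $-1,\zeta,\bar\zeta$ on its boundary. By convexity it contains the sector $\{|\xi|<|\zeta|,\ |\arg\xi|\ge\pi a\}$ and misses $\{|\xi|\ge|\zeta|,\ |\arg\xi|\le\pi a\}$. It also contains $\{|\xi|<|\zeta|/2\}$, because $\cos\pi a\ge1/2$ implies $\operatorname{Re}\frac\zeta{1+\zeta}\ge|\zeta|/2$. By Lemma 4.1 and (7), the disc contains $\zeta\omega_-$ and does not contain $\zeta\omega_+$, as required.

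Thus $\operatorname{Re}I_n>0$, and we define $\Theta_n=n\phi-\arg I_n$ with the principal argument.

Now let $s=1/8$. Then $\nu x_c=\frac78-2^{-1/3}e^{-i\pi/9}$, so $\phi=64.5\ldots^\circ$. Since $c_1>0$, we get $0<\Theta_1<\pi$. Splitting $\Delta$ at $F(\mu_c)$ gives $\Delta/K=U_+^{-1}+U_-^{-1}$, where
$$U_+=\frac1{\omega_+-1}+\frac{\zeta}{1+\zeta},\qquad 2U_-=\frac{1+\omega_-}{1-\omega_-}+\frac{1-\zeta}{1+\zeta}.$$
We check that all four summands have argument in $[-25^\circ,90^\circ]$.

- The argument of $\zeta/(1+\zeta)$ is in $[0,60^\circ]$.
- Since $|\zeta|\le1/4$, the argument of $(1-\zeta)/(1+\zeta)$ is $-\arctan\frac{2|\zeta|\sin\pi a}{1-|\zeta|^2}\in(-25^\circ,0)$.
- For $(1+\omega_-)/(1-\omega_-)$ we use (7) and $2\arctan0.22<25^\circ$.
- For $z=z_+$ we have $|v|<108^\circ$. In $\eta(z)-1=z^2\int_0^1(1-t)\eta''(tz)\,dt$ the integrand has argument in $[-96^\circ,12^\circ]$, so $\arg z\ge-54^\circ$. Since $a|v|<36^\circ$, the argument of $\omega_+-1=az\int_0^1e^{atz}dt$ lies in $[-90^\circ,0]$.

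Hence all the $I_n$ lie in one sector of opening $115^\circ$, and $\Theta_{n+1}-\Theta_n\le\phi+115^\circ<\pi$. ∎

### 4.2 The range $0<s\le1/8$: three half-lines

Introduce the variable $y$ by $X=-x_*e^{-y}$, so that $y=0$ corresponds to $x=0$. The point $x_c$ corresponds to $y_c=\log\beta+i\pi\nu$. Since $\log\beta\ge\nu L-\frac{s}{1-s}>0$, the angle $\vartheta=\arg y_c$ lies in $(0,\pi/2)$. Define functions of $y$ by
$$G_k=(-X)^kf^{(k)}(x),\qquad \Psi(y)=\frac{G_1(y)-G_1(0)}{y}.$$
Derivatives of $G_k$ and $\Psi$ are taken with respect to $y$. We have $G_{k+1}=G_k'+kG_k$.

Since $e^\mu=(1-s^2)^{-1/\nu}e^{y/\nu}(1-s^2e^\mu)^{1/\nu}$, Lagrange inversion gives, for $b>0$,
$$e^{b\mu}=\sum_{j\ge0}\frac{(-1)^jb}{b+j}\,d(b,j)\,e^{(b+j)y/\nu},\qquad d(b,j)=\binom{(b+j)/\nu}{j}\frac{s^{2j}}{(1-s^2)^{(b+j)/\nu}}.\tag{8}$$
We put $d(b,j)=0$ for $j<0$. Let $A=(1-s)^{-1/\nu}$. This increases with $s$, so $A\le(8/7)^9<3.327$.

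**Lemma 4.2.** *For $b,b'\ge0$ and $j\ge0$:*

1. $d(b,j)\le d(b+b',j)\le A^{b'}d(b,j)$;
2. $d(b,j+1)\ge s\,d(b+1,j)$;
3. $d(b,j+1)\le sA\,d(b,j)$ *if* $b\le1/3$;
4. $d(b,j)\ge(1+b)\,d(0,j)$ *if* $j\ge1$.

*Proof.* We have
$$\partial_b\log d=-\frac1\nu\log(1-s^2)+\sum_{l=0}^{j-1}\frac1{b+j-l\nu}.$$
The sum lies between $\frac j{b+j}$ and $\frac{j}{b+j}\cdot\frac{\log(1+s)}\nu$, and $\log(1+s)\ge\nu$. Hence
$$\frac j{b+j}\le\partial_b\log d\le\log A-\frac b{b+j},$$
which gives 1 and 4. Statement 2 follows from
$$d(b,j+1)=s\Big(1+\frac{b+s(1+b)}{j+1}\Big)d(b+1,j).$$
For $b\le1/3$, the last two displays give
$$\log\frac{d(b,j+1)}{sA\,d(b,j)}\le\frac{b+1/6}{j+1}-\frac{b+1/2}{b+j+1}\le0.\qquad∎$$

In particular $d(b,j)\le A^b(sA)^j$, while $\beta^{1/\nu}=(sA)^{-1}$. So inserting (8) in $F=\sum_{k\ge1}(-1)^{k-1}s^ke^{ka\mu}$ gives a double series that converges absolutely for $\operatorname{Re}y<\log\beta$. The half-plane $\operatorname{Re}y>\log\beta$ and the strip $|\operatorname{Im}y|<\pi\nu$ map into the slit plane of Section 2.2. Therefore $f$, the $G_k$ and $\Psi$ are holomorphic in
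$$\mathcal U=\mathbb C\setminus\{\log\beta+iv:\ |v|\ge\pi\nu\}.$$
Near $y_c$, the function $f$ is a power series in $(y_c-y)^{1/2}$:
$$f=F(\mu_c)-CK(y_c-y)^{1/2}+\cdots,\qquad C>0,\qquad \delta:=\arg K\in(0,\pi a).\tag{9}$$
For $\operatorname{Re}y<\log\beta$ the double series also gives
$$\Psi(y)=\frac{as}{\nu^2}\int_0^\infty N(\tau)e^{\tau y/\nu}d\tau,\qquad N(\tau)=\sum_{ka+j>\tau}(-1)^{k-1+j}ks^{k-1}d(ka,j).\tag{10}$$
When the terms of $G_1$ are ordered by exponent, their signs change too often for our purposes. Dividing by $y$ replaces them by their tails, whose signs are periodic.

**Lemma 4.3.** *If $\tau\ge0$ and $a+J-1\le\tau<a+J$ with $J\in\mathbb Z$, then $(-1)^JN(\tau)>0$.*

*Proof.* It suffices to prove this for the part of the sum with $\tau<ka+j\le\tau+2$, and then to add the results for $\tau,\tau+2,\dots$ Define integers $l_k$ by $\tau<ka+J-l_k\le\tau+1$. They are nondecreasing, with $l_1=0$ and $l_{k+3}\le l_k+1$. We must show that $\sum_kT_k>0$, where
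$$T_k=(-1)^{k-1+l_k}ks^{k-1}\big(d(ka,J-l_k)-d(ka,J-l_k+1)\big)\big/d(a,J).$$
All the bounds below come from Lemma 4.2 and $s\le1/8$.

Let $h=\lceil(k-1)/3\rceil$. Then $l_k\le h$ and $ka\le a+h$. As $A\le1/s$, both values of $d$ in the numerator of $T_k$ are at most $s^{-h}d(a,J)$. Thus $|T_k|\le ks^{k-1-h}$, and
$$\sum_{k\ge4}|T_k|<0.16,\qquad\sum_{k\ge6}|T_k|<0.016.$$
Note that $l_3=1$ forces $J\ge1$.

*Case $l_2=l_3=1$.* Here $T_1\ge1-sA>0.584$. Next $T_2\ge0$, because $sA^{1+a}<1$. Finally $T_3\ge-3s\ge-0.375$. The sum is positive.

In the other two cases $l_2=0$, and $d(2a,J+1)\ge d(a,J+1)$ gives
$$T_1+T_2\ge1-2sA^a-(1-2s)sA\ge0.688-2sA^a.$$

*Case $l_2=l_3=0$.* Here $2sA^a<0.374$ and $T_3\ge-3s^3A^{5/3}>-0.05$. The sum is positive.

*Case $l_2=0$, $l_3=1$.* Then $l_4=l_5=1$. From $s\,d(3a,J-1)\le d(0,J)\le d(a,J)/(1+a)$ we get
$$T_3\ge3s^2-\frac{3s}{1+a}.$$
Moreover $T_4\ge-4s^3A\ge-0.026$ and $T_5\ge-5s^3A^{1/3}\ge-0.015$. By convexity in $a\in[0,1/3]$ we have $2A^a+3/(1+a)\le5.24$, and $5.24s-3s^2<0.609$. The sum exceeds
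$$0.688-0.609-0.026-0.015-0.016>0.\qquad∎$$

Let $\Lambda_\pm=\{y_c\pm u:u>0\}$.

**Lemma 4.4.**

1. *For every $k\geq 0$ we have $\operatorname{Im}(e^{-i\pi a}\Psi^{(k)})<0$ on $\Lambda_-$.*
2. *For every large $m$ there is a sector of opening less than $2\pi$, not containing $0$, that contains the values on $\Lambda_+$ of all the functions $(-1)^kG_m^{(k)}$, $k\ge0$.*
3. *For $m\ge1$ and $w>1$ we have $(-1)^{m+1}\operatorname{Re}F_+^{(m)}(w)>0$.*

*Proof.* 1. By Lemma 4.3, $N(\tau)\sin\pi(\tau-a)<0$ almost everywhere. Apply this in (10).

2. Write the Taylor series at $X=0$ as $f=\sum_lf_l(-X/R)^l$. The only singularities on $|X|=R$ are the square-root points $X_c,\bar X_c$. Darboux's method [8, Chapter VI] gives
$$l^{3/2}f_l=C\sin\theta_l+o(1),\qquad\theta_l=\pi\nu l+\gamma,$$
for constants $C>0$ and $\gamma$. At $y=y_c+u$,
$$E:=(-1)^{m+k}G_m^{(k)}=\sum_{l\ge m}w_l\,l^{3/2}f_l\,e^{-i\pi\nu l},\qquad w_l=\frac{l!}{(l-m)!}\,l^{k-3/2}e^{-lu}.$$
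For $m\ge2$ the weights $w_l$ are log-concave. Let $l_0$ be a mode.

Fix a small $\varepsilon>0$. For $|\varepsilon'|\le\varepsilon$,
$$-\operatorname{Im}(e^{-i(\gamma+\varepsilon')}E)=\sum_lw_lt_l,\qquad t_l=l^{3/2}f_l\sin(\theta_l+\varepsilon').$$
If $\theta_{l_0}$ is within $\varepsilon$ of $\pi\mathbb Z$, choose $\varepsilon'$ so that $t_{l_0}=0$. Otherwise choose $\varepsilon'=0$, and then $t_{l_0}>0$ for large $m$.

In both cases $t_l=C\sin^2\theta_l+O(\varepsilon)+o(1)$. Of two consecutive indices, at least one has $|\sin\theta_l|\ge\sin(\pi\nu/2)$. So for small $\varepsilon$ and large $m$ there is $c>0$ with $t_l>-c$ and $\max(t_l,t_{l+1})>2c$ for all $l\ge m$.

Charge each negative term to its neighbour on the side of $l_0$. That neighbour exceeds $2c$, has at least the same weight, and is charged at most twice. The sum is therefore positive, and $E$ lies in a fixed sector of opening $\pi+2\varepsilon$.

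3. On the boundary of the strip $0<v<\pi/(1-\nu)$ we have $\operatorname{Im}\eta\le0$. By Remark 2.1 and reflection, $z_+$ extends to $\mathbb C\setminus(-\infty,1]$ with $|v|<9\pi/8$. Hence $F_+$ is bounded and holomorphic there.

Let $u\pm iv$, with $v>0$, be the values of $z_+$ above and below a point $w'<1$, and put $\xi=\zeta e^{au}$. The jump of $F_+$ at $w'$ is
$$\frac{2i\sin av}{2\cos av+\xi+\xi^{-1}}.$$
It has positive imaginary part, since $av$ and $\arg\xi$ lie in $(0,\pi/2)$. By Cauchy's formula, $F_+^{(m)}(w)$ is $m!/(2\pi i)$ times the integral of the jump against $(w'-w)^{-m-1}dw'$. The claim follows. ∎

### 4.3 The range $0<s\le1/8$: regularity

**Proposition 4.2.** *Every $s\le1/8$ is regular.*

*Proof.* Fix a large $m$ with $f^{(m)}(x_*)\ne0$. For $n>m$ define three numbers of real zeros, counted with multiplicity:

- $Z_1$, of $\Psi^{(n-2)}$ on $y<0$;
- $Z_2$, of $G_m^{(n-m)}$ on $y>0$;
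- $Z_3$, of $f^{(m)}$ on $X>0$.

*Step 1: for some $n$, the first two functions do not vanish at $y=0$, and $Z_1+Z_2+Z_3\le n$.*

Take a small fixed semicircle below $y_c$, centred at $y_c$ and joining $\Lambda_+$ to $\Lambda_-$. Connect it to $0$ along the segment $[0,y_c]$. From a point $y$ of these paths, the nearest point outside $\mathcal U$ is $y_c$, together with $\bar y_c$ if $y=0$. So (9) and Darboux's method give, uniformly on the paths as $n\to\infty$,
$$\Psi^{(n-2)}=C_n\frac K{y_c}(y_c-y)^{3/2-n}\big(1+\varrho_1+o(1)\big),\qquad G_m^{(n-m)}=C_n'K(y_c-y)^{1/2-n}\big(1+\varrho_2+o(1)\big).$$
Here $C_n,C_n'>0$, and $\varrho_j(y)$ is the leading term contributed by $\bar y_c$ divided by the one contributed by $y_c$. Thus $|\varrho_j|\le1$, and $\varrho_j\to0$ on the semicircle.

Increasing $n$ by one multiplies $\varrho_j(0)$ by $e^{2i\vartheta}$. As $0<\vartheta<\pi/2$, for at least one of any three consecutive $n$ both numbers $\varrho_j(0)$ are at distance at least a fixed $c>0$ from $-1$. We keep only such $n$. On the segment, $\varrho_j(y)/\varrho_j(0)$ is a positive power of $(1-y/y_c)/(1-y/\bar y_c)$, and the logarithm of this quotient stays in a sector $|\operatorname{Im}|\le-C\operatorname{Re}$. So $1+\varrho_j$ is bounded away from $0$. The last factors in the two formulas are therefore nonzero, with arguments at most $\pi/2+o(1)$ in modulus.

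For a real function on a domain symmetric about the real axis, $\pi$ times the number of zeros equals the variation of the argument along the upper boundary, from right to left. We apply this three times.

For $Z_3$ use the sector $|\arg X|<\pi(1-\nu)$.

- The arc at infinity contributes $-m\pi(1-\nu)-\pi a$, by (3).
- The slit contributes at most $\pi$, by Lemma 4.4(3).
- An infinitesimal indentation at $X_c$ contributes $(m-\frac12)\pi$.
- The segment from $X_c$ to $0$ contributes the variation $B$ of $\arg G_m$ along $\Lambda_+$, from $y_c$ to infinity.

Hence
$$\pi Z_3\le m\pi\nu+\tfrac\pi2-\pi a+B.$$

For $Z_2$ use the part of the strip $|\operatorname{Im}y|<\pi\nu$ to the right of our paths and their conjugates. The far end contributes $-m\pi\nu$, since $G_m^{(n-m)}\sim Ce^{-my}$ with $C\neq0$. The functions $G_m$ and $(-1)^{n-m}G_m^{(n-m)}$ have the same limiting direction at the far end of $\Lambda_+$. The direction of the second at the semicircle is within $o(1)$ of the limiting direction of the first at $y_c$. By Lemma 4.4(2), $\Lambda_+$ contributes $-B+o(1)$. Adding the arc and the segment,
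$$\pi Z_2\le-m\pi\nu-B+(n-\tfrac12)(\pi-\vartheta)+\tfrac\pi2+o(1).$$

For $Z_1$ use the left part of the strip. The segment and the arc contribute at most $\frac\pi2+(n-\frac32)\vartheta+o(1)$. At the far end
$$\Psi^{(k)}\sim k!\,G_1(0)(-y)^{-k-1},\qquad G_1(0)>0.\tag{11}$$
By Lemma 4.4(1), along $\Lambda_-$ the argument stays in $(\pi a-\pi,\pi a)$, and it goes from $\delta-\vartheta+o(1)$ to $0$. Hence
$$\pi Z_1\le\tfrac\pi2+(n-\tfrac12)\vartheta-\delta+o(1).$$

The three bounds add up to $(n+1)\pi-\pi a-\delta+o(1)$, which proves Step 1.

*Step 2: comparison of sign changes.* For $1\le k\le m$ let $\sigma_k$ be the value at $y=0$ of the sequence of length $n$
$$(G_1,\dots,G_k,G_k',\dots,G_k^{(n-k)}).$$
The first and last entries of $\sigma_1$ and $\sigma_m$ are nonzero.

The sequence $\sigma_1$ has the signs of $(1,\Psi(0),\dots,\Psi^{(n-2)}(0))$. Just to the left of $0$, each vanishing entry takes the sign opposite to that of its successor. So $S^+(\sigma_1)$ is the number of sign changes of $(1,\Psi,\dots,\Psi^{(n-2)})$ there. By (11), all these entries are positive near $-\infty$. A sign change between the first two forces a negative zero of $\Psi$. Thus (4) gives $S^+(\sigma_1)\le Z_1$.

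We pass from $\sigma_k$ to $\sigma_{k+1}$ by adding to each of the last $n-k$ entries $k$ times its predecessor. This operation does not increase $S^-$. It is invertible, and $S^+(\sigma)=\limsup_{\sigma'\to\sigma}S^-(\sigma')$, so it does not increase $S^+$ either. Hence
$$S^+(\sigma_m)\le Z_1.$$

Just to the right of $0$, each vanishing entry of $\sigma_m$ takes the sign of its successor. So $S^-(\sigma_m)$ is the sum of the numbers of sign changes there in $(f',\dots,f^{(m)})$ and in $(G_m,\dots,G_m^{(n-m)})$. These sequences alternate as $x\to+\infty$ and as $y\to+\infty$, respectively. If $Z_0$ counts the zeros of $G_m$ on $y>0$, then (4) gives
$$S^-(\sigma_m)\ge(m-1-Z_0-Z_3)+(n-m+Z_0-Z_2)=n-1-Z_2-Z_3.$$

By Step 1, $S^+(\sigma_m)-S^-(\sigma_m)\le1$. This difference is even, because the end entries are nonzero, so it vanishes. Hence every zero entry of $\sigma_m$ has nonzero neighbours of opposite signs. Since $G_k(0)=x_*^kc_k$ and $m$ is arbitrarily large, $s$ is regular. ∎

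### 4.4 Proof of Theorem 4.1

Let $k=\lfloor\Theta_n(1/8)/\pi\rfloor$. By Proposition 4.1, $P_n(-s)$ has at least $\lfloor(n-1)/2\rfloor-k$ distinct zeros in $(1/8,1)$.

At $s=1/8$ the sequence $\Theta_1,\dots,\Theta_n$ starts in $(0,\pi)$ and rises by less than $\pi$ at each step. It therefore visits, in order, the intervals $(j\pi,(j+1)\pi)$ for $0\le j<k$. It then visits the one with $j=k$, unless $\Theta_n=k\pi$, in which case $s=1/8$ is itself a zero. By Lemma 2.1 and Proposition 4.2, $P_n(-s)$ has at least $k$ distinct zeros in $(0,1/8]$.

Thus $P_n$ has $\lfloor(n-1)/2\rfloor$ distinct roots in $(-1,0)$. Their reciprocals are also roots, and so is $-1$ when $n$ is even. This accounts for all $n-1$ roots. ∎

Theorems 3.1 and 4.1 prove the first part of Theorem 1.1.

**Example 4.1.** For $G(3,1,5)$ and $G(3,3,5)$, Proposition 2.1 gives
$$P_5=1+332q+1587q^2+332q^3+q^4.$$
The roots in $(-1,0)$ are approximately $-0.216$ and $-0.003$, one in each of the two ranges considered above.

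## 5. The $D_n$ case

**Theorem 5.1.** *For all large $n$, $\mathrm{Poin}(Y_{G(2,2,n)})$ has $n-1$ distinct negative roots.*

*Proof.* Let $r=2$ and $\kappa=\nu(1-\nu)/8$. By (1) and (2), the value of the polynomial at $-s$ has the sign of $c_n+\kappa n(n-1)c_{n-2}$. We show that for large $n$ and all $0<s\le1$,
$$c_{n-1}=0\ \Longrightarrow\ |c_n|>\kappa n^2|c_{n-2}|.\tag{12}$$
By palindromicity, (1) then has the sign of $P_n$ at all the roots of $P_{n-1}$. It also has the sign of $P_n$ at $0$ and near $-\infty$, so the theorem follows from Theorem 3.1. Note that $c_{n-2}\ne0$ in (12), by regularity.

*The case $s\le n^{-3}$.* Put $h_k=-H_-^{(k)}(0)/x_*$. By (5), $h_k=c_k-kc_{k-1}/x_*$. Let $2\le k\le n$ and $h_k\neq0$. The zeros $W_j$ of $\Pi_k(-W)$ are real, and we put $\theta_j=1/(1-W_j)$. Since $x'(0)=1$ and $x''(0)=0$, logarithmic differentiation of (6) gives
$$\alpha:=\frac{h_{k+1}}{h_k}=\frac12+\frac12\sum_j\theta_j+O(ns),$$
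$$\frac{h_{k+2}}{h_k}=\alpha^2+\frac14\sum_j(\theta_j-\theta_j^2)+O(ns)\le\alpha^2+\frac\alpha2-\frac14+O(ns).$$
If $|\alpha|\le1/10$, the last expression is below $-1/10$. So $M_k=\max(|h_k|,|h_{k+1}|)$ satisfies $M_k\le10M_{k+1}$, and this is trivially true also when $h_k=0$.

We have $c_1\sim s/2$, $c_2\sim s/4$ and $n/x_*=o(1)$. Induction on $k$ now gives $|c_k|\le2M_k$ for $2\le k\le n$. If $c_{n-1}=0$, then
$$|c_{n-2}|\le20M_{n-1}\le20\max\big(n|c_{n-2}|/x_*,\ |c_n|\big).$$
Thus $|c_{n-2}|\le20|c_n|$, and (12) follows because $\kappa n^2\to0$.

*The case $s\ge n^{-3}$.* As $s\to0$,
$$X_c(\eta(z)-1)\to1+z-e^z,\qquad \frac{F(\mu_c+z)-F(\mu_c)}K\to e^{z/2}-1.$$
So, uniformly for $0<s\le1$, the function $(f-f(x_c))/K$ is a bounded power series in $(x_c-x)^{1/2}$ on a disc of fixed radius, and its first coefficient is bounded away from $0$. Also $|K|\ge\sqrt s/2$.

We claim that, for an absolute constant $c>0$, $f$ continues to a uniformly bounded function on the disc $|x|^2<|x_c|^2+c$, slit radially at $x_c$ and $\bar x_c$. For $s\ge1/8$, Lemma 4.1 lets us turn the slits to the radial position, and the claim follows by compactness.

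For $s\le1/8$ we use the continuation to $\mathcal U$, whose construction holds also for $a=1/2$. There $|f|\le1$. On the right half-plane this holds because $|\operatorname{Im}\mu|\le\pi$. On the left half-plane, the series (8) for $e^{\mu/2}$ has its largest modulus on $\Lambda_-$, where $|e^{\mu}|\le1/s$. The cuts of $\mathcal U$ correspond to the arc of $|X|=R$ that joins $x_c$ to $\bar x_c$ on the side away from $x=0$. Along it $|x|^2$ increases from the endpoints, initially at rate $2x_*\sin\pi\nu>5$ per unit length. For small $c$ the disc therefore meets this arc only where the local series applies, and the claim follows.

On the segment $[0,\mu_c]$ we have $|x'|\le2(1-\nu)$. Hence $|x_c|=O(\log n)$, and
$$\kappa|x_c|^2\le\tfrac12\nu(1-\nu)^3(L^2+\pi^2)\le\tfrac12\Big(\frac4{e^2}+\frac{27\pi^2}{256}\Big)<0.8.$$
Apply Cauchy's formula on the slit disc, for $k=n-2,n-1,n$. Relative to $|x_c|^{-k}$, the circle contributes $O(\exp(-c'n/\log^2n))$, which is negligible. The slits give
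$$c_k=C_s\,k!\,k^{-3/2}|x_c|^{-k}\Big(\sin(k\phi+\gamma_s)+O\big(\tfrac{\log n}n\big)\Big),\qquad C_s>0,$$
uniformly in $s$. Since $\operatorname{Im}x_c\ge1$, we have $1/\sin\phi=O(\log n)$. If $c_{n-1}=0$, the sines for $k=n$ and $k=n-2$ both have modulus $(1+o(1))\sin\phi$. Thus $|c_n/c_{n-2}|=(1+o(1))\,n^2/|x_c|^2$, which proves (12). ∎
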